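\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\tS}{\tilde{S}}

\begin{document}

\title{Chaos and Shadowing Around a Homoclinic Tube with Folds and Tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be an injective $C^1$ map in a Banach space. Let $S$ be a compact invariant manifold whose normal directions are hyperbolic, with finitely many unstable ones. We attach two degrees to any compact isolated homoclinic tube of $S$. If one of them is nonzero, an iterate of $F$ acts as the Bernoulli shift on a family of compact sets near the tube. If both are nonzero, each of these sets carries the cohomology ring of $S$. This removes from Li's chaos theorem the transversality of the tube, the invertibility of its projections along Fenichel fibers, and the spectral gap. For a connected transversal tube of a normally hyperbolic manifold, the condition on the two degrees is also necessary. An example shows that the sets cannot in general be submanifolds.
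\end{abstract}

\maketitle

\section{Introduction}

A homoclinic tube is a family of orbits that leave an invariant manifold $S$ and return to it. Silnikov \cite{Sil68} labeled symbolically the invariant tubes near such a family in $\R^n$. Li \cite{Li} proved, for a $C^3$ diffeomorphism of a Banach space, that an iterate permutes a family of nearby submanifolds as the Bernoulli shift. Li's theorem rests on three assumptions:
\begin{itemize}
\item[(i)] the center-unstable and center-stable manifolds meet transversally along the tube;
\item[(ii)] the projections $\pi_\pm$ of the tube to $S$ along the Fenichel fibers are diffeomorphisms;
\item[(iii)] the rates along $S$ are much weaker than the normal rates.
\end{itemize}
The later theory keeps (i), a spectral gap, and at least the local form of (ii), known as strong transversality. These hypotheses define the scattering map $\pi_+\circ\pi_-^{-1}$ \cite{DLS}. They are the setting of the shadowing lemmas in \cite{DGR,GLS} and of the symbolic descriptions and invariant laminations in \cite{GT,Par}. Condition (ii) is a real restriction, since $\pi_\pm$ can develop folds while the intersection stays transversal. The introduction of \cite{GT} notes that strong transversality seems to fail near resonances of a priori stable systems.

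In this article we drop (i), (ii) and (iii). The tube is only required to be compact and isolated. We define two degrees $d_-$ and $d_+$ by finite-dimensional, finite-time counts. When Fenichel fibers exist, $d_-$ is the intersection number of any \emph{one} unstable fiber with the center-stable manifold along the tube, and $d_+$ is the analogous number for one stable fiber. Our main result is Theorem \ref{chaos}. If $d_-\ne0$ or $d_+\neq0$, there is a Bernoulli shift of compact sets. If both are nonzero, the cohomology of $S$ injects into the \v{C}ech cohomology of each set, so each set projects onto $S$ and has dimension at least $\dim S$. For connected transversal tubes the converse holds too. Under Li's geometric assumptions the sets are submanifolds (Theorem \ref{mfd}), but in the presence of folds no such submanifolds need exist (Section 5).

Several topological ideas used here come from earlier work. Crossing replaces transversality for hyperbolic periodic points in \cite{BW}, and for chains of transition tori in \cite{GR}. Maps induced on the quotient of an index pair are due to Robbin and Salamon \cite{RS}, and products of such maps were used to detect itineraries by Szymczak \cite{Sz}. The cup product argument for persistence of the cohomology of one invariant manifold is Floer's \cite{Fl}. Non-perturbative persistence results without rate conditions are in \cite{CK,SC}. The closest of these is \cite{SC}. It treats the maximal invariant set of one finite-dimensional map that is homotopic to a fiberwise linear map, a hypothesis that would force $d_-=\pm1$ here. To our knowledge, the degrees of a tube, their geometric identification, and the resulting criterion for all itineraries are new.

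We assume that $S$ is compact and that its unstable bundle has finite rank. The stable bundle may have infinite rank. Li also allows noncompact $S$, under a uniformity assumption, and unstable fibers of infinite dimension. We do not extend the theorem in those cases.

Section 2 gives the assumptions and definitions. Section 3 constructs the degrees and identifies them. Section 4 proves the shadowing lemma and the chaos theorem, and Section 5 gives examples.

\section{The Setup and Definitions}

For a compact subset $A$ of a Banach space $B$, let $U_\dl(A)=\{x:\operatorname{dist}(x,A)\le\dl\}$. A \emph{full orbit} is a sequence $(x_k)_{k\in\Z}$ with $x_{k+1}=F(x_k)$. The first two assumptions below are in force throughout.

\begin{itemize}
\item {\bf (A1)}. $F$ is an injective $C^1$ map from an open subset of $B$ into $B$. It restricts to a diffeomorphism $f$ of a closed connected $C^1$ submanifold $S$ of dimension $m\ge1$. There is a splitting
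\[
B=E^u(q)\oplus E^c(q)\oplus E^s(q),\qquad E^c(q)=T_qS,\qquad q\in S,
\]
whose projections $\Pi^u,\Pi^c,\Pi^s$ are norm-continuous in $q$, with $1\le p=\dim E^u<\infty$. The map $DF(q)$ sends $E^u(q)$ onto $E^u(f(q))$ and $E^s(q)$ into $E^s(f(q))$. For some $C,\kappa>0$,
\[
\|(DF^n|_{E^u})^{-1}\|\le Ce^{-\kappa n},\qquad \|DF^n|_{E^s}\|\le Ce^{-\kappa n},\qquad n\ge0 .
\]
Nothing is assumed about the growth of $Df^n$.

\item {\bf (A2)}. The tube $\xi=(\cdots S_{-1}S_0S_1\cdots)$ consists of nonempty compact sets, disjoint from each other and from $S$, such that $F(S_j)=S_{j+1}$ and
\[
\sup_{x\in S_j}\operatorname{dist}(x,S)\to0\quad\text{as }|j|\to\infty.
\]
Thus $X=S\cup\bigcup_jS_j$ is compact, and each $S_j$ is open and closed in $X$. We say that an orbit has a \emph{visit} at time $k$ if $x_k\in U_\dl(S_0)$. The tube is \emph{isolated}: for all small $\dl$, a full orbit in $U_\dl(X)$ whose only visit is at time $0$ has $x_0\in S_0$.
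\end{itemize}

The next assumption is used only where it is mentioned.

\begin{itemize}
\item {\bf (A3)}. $F$ is a diffeomorphism onto an open set, and $\|Df^n\|\le Ce^{\kappa_1|n|}$ for $n\in\Z$, with $0\le\kappa_1<\kappa$. There are locally invariant $C^1$ manifolds $W^{cu}$ and $W^{cs}$, tangent along $S$ to $E^u\oplus E^c$ and $E^c\oplus E^s$. They contain all points whose backward, respectively forward, orbits stay near $S$. They are disjoint unions of invariant families of $C^1$ fibers $\F^u(q)$ and $\F^s(q)$. These are tangent at $q$ to $E^u(q)$ and $E^s(q)$ and depend continuously on $q$ in the $C^1$ topology.
\end{itemize}

The manifolds and fibers in (A3) are the usual consequences of the gap $\kappa_1<\kappa$ \cite{HPS,BLZ1,BLZ2}. We list them to make clear what is used, and we extend them globally by iteration. Under (A3), the continuous maps $\pi_-,\pi_+:S_0\to S$ send a point to the base points of its unstable and stable fibers. The tube is \emph{transversal} if $TW^{cu}+TW^{cs}=B$ along $S_0$.

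\begin{definition}
Let $\Sigma=\{0,1\}^\Z$ with the product topology, and let $\chi$ be the Bernoulli shift, $(\chi a)_k=a_{k+1}$. Let $\Sigma_N$ consist of the sequences in which any two symbols $1$ are at least $2N+1$ places apart. The \emph{pseudo-invariant tube} of $a\in\Sigma_N$ is $\eta_a=(\tS_k)_{k\in\Z}$, where $\tS_k=S_{k-i}$ if $a_i=1$ and $|k-i|\le N$, and $\tS_k=S$ if there is no such $i$.
\end{definition}

\begin{definition}
Let $V=U_\dl(X)$, with $\dl$ to be fixed in Lemma \ref{near}. For $a\in\Sigma$, let $K_a$ be the set of points $x_0$ that have a full orbit in $V$ with visits exactly at the times $k$ for which $a_k=1$.
\end{definition}

The sets $K_a$ are pairwise disjoint, and $F(K_a)=K_{\chi a}$.

Cohomology has coefficients in a field $\K$. We may always take $\K=\Z_2$. Any field is allowed if $S$ and $E^u$ are orientable. We write $H^*$ for singular and $\check H^*$ for \v{C}ech cohomology, and $\omega\in H^m(S)$ for the class with $\langle\omega,[S]\rangle=1$.

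\section{Normal Coordinates and the Degrees of a Tube}

\subsection{Normal Coordinates}

Finitely many continuous linear functionals embed $S$ in a Euclidean space. Pulling back a $C^1$ tubular retraction, we get a $C^1$ retraction $\theta$ of a neighborhood of $S$ in $B$ onto $S$. Put
\[
u(x)=\Pi^u(\theta(x))(x-\theta(x)),\qquad s(x)=\Pi^s(\theta(x))(x-\theta(x)).
\]
Let $q\in S$ and let $v\in E^u(q)\oplus E^s(q)$ be small. Since $D\theta(q)$ is the identity on $E^c(q)$, the equation $\theta(q+v+c)=q$ has a unique small solution $c\in E^c(q)$. By the implicit function theorem with parameters, $c$ is continuous in $(q,v)$ and $c=O(\|v\|)$. Hence $(\theta,u,s)$ is a homeomorphism from a neighborhood of $S$ onto a neighborhood of the zero section of $E^u\oplus E^s$.

Fix $\lambda\in(e^{-\kappa},1)$ and use the continuous equivalent norms
\[
|u|=\sum_{n\ge0}\lambda^{-n}\|DF^{-n}u\|,\qquad |s|=\sum_{n\ge0}\lambda^{-n}\|DF^ns\| .
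\]
Then $|DFu|\ge\lambda^{-1}|u|$ and $|DFs|\le\lambda|s|$. Set $w=\max\{|u|,|s|\}$.

For $x=q+u+s+c$ with $q=\theta(x)$, we have $F(x)=f(q)+DF(q)(u+s+c)+o(w)$. Also $\theta(F(x))-f(q)$ is $O(w)$ and lies within $o(w)$ of $E^c(f(q))$. Therefore, uniformly in $q$,
\begin{equation}\label{lin}
u(F(x))=DF(q)u+o(w),\qquad s(F(x))=DF(q)s+o(w).
\end{equation}
Fix $\mu\in(\lambda,1)$. For small $\e_0$, every $x$ in $\Omega=\{w\le\e_0\}$ satisfies
\begin{equation}\label{cross}
|s(F(x))|\le\mu\, w(x),\qquad |u(x)|\le\mu\max\{|u(F(x))|,|s(x)|\}.
\end{equation}
For the second inequality, note that $|u|>\mu|s|$ gives $w\le|u|/\mu$, and then \eqref{lin} gives $|u(F(x))|\ge|u|/\mu$.

Along an orbit segment $x_0,\dots,x_n$ in $\Omega$, \eqref{cross} gives $w(x_k)\le\mu\max\{w(x_{k-1}),w(x_{k+1})\}$ for $0<k<n$. Iterating this inequality, we obtain
\begin{equation}\label{max}
w(x_k)\le\max\{\mu^kw(x_0),\ \mu^{n-k}w(x_n)\}.
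\end{equation}

\subsection{Orbits Near the Tube}

Fix $M\ge1$ such that $w<\e_0/2$ on $S_j$ for $|j|\ge M$.

\begin{lemma}\label{near}
For all small $\dl$ the following hold.
\begin{enumerate}
\item $U_\dl(S_0)$ is open and closed in $V$, and $U_\dl(S)\subset\Omega\setminus U_\dl(S_0)$.
\item Consider a finite or infinite orbit segment in $V$ whose endpoints, if any, lie in $U_\dl(S)$. If it has no visit at a time $i$ with $|k-i|<M$, then $x_k\in\Omega$.
\item Any sequence of orbit segments in $V$ whose time intervals exhaust $\Z$ has a subsequence that converges, at each time, to a full orbit in $V$.
\end{enumerate}
\end{lemma}

\noindent Proof: Take $\dl$ so small that the sets $U_\dl(S_j)$, $|j|\le M$, are disjoint from each other and from the $\dl$-neighborhood of the rest of $X$. Require also that $U_\dl(S)$ and the sets $U_\dl(S_j)$, $|j|\ge M$, lie in $\Omega$. This gives (1).

Suppose that $x$ and $F(x)$ are within $\dl$ of $y\in X$ and $y'\in X$. Then $\|F(y)-y'\|=O(\dl)$. Since $F$ is injective and $S_{j+1}$ is open and closed in $X$, for small $\dl$ we get
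\[
x\in U_\dl(S_j)\iff F(x)\in U_\dl(S_{j+1}),\qquad -M\le j<M .
\]
If $x_k\notin\Omega$, then $x_k\in U_\dl(S_j)$ for some $|j|<M$. Follow the orbit from time $k$ to time $k-j$. It stays outside $U_\dl(S)$, so it meets no endpoint, and it reaches $U_\dl(S_0)$. This proves (2).

For (3), let $\|\cdot\|_e$ be the distance to the finite-rank operators. It is submultiplicative. Since $E^u\oplus E^c$ has finite rank, there is $l$ with $\|DF^l\|_e<1/2$ near $S$. Orbits in $X$ spend a uniformly bounded time outside any neighborhood of $S$. Hence there is $n$ with $\|DF^n\|_e<1/4$ on $X$.

We can therefore cover $X$ by finitely many open balls, on each of which $F^n$ is the sum of a finite-rank operator and a $\frac12$-Lipschitz map. For small $\dl$ these balls cover $V$. So the Kuratowski measure of noncompactness satisfies $\alpha(F^n(A))\le\frac12\alpha(A)$ for $A\subset V$. Let $Z_k$ be the set of time-$k$ points of the given segments. Up to a finite set, $Z_k\subset F^n(Z_{k-n})$. Thus $\alpha(Z_k)\le2^{-r}\alpha(V)$ for all $r$, and $Z_k$ is precompact. A diagonal argument proves (3). Q.E.D.

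\medskip

Fix such a $\dl$ for which the isolation in (A2) also holds. The union of all the $K_a$ is compact, and the itinerary $a$ depends continuously on the point. By \eqref{max}, a full orbit in $V$ with no visit lies in $S$. By (A2), one with exactly one visit lies in the tube.

We note that the isolation in (A2) is automatic when (A3) holds and $W^{cu}$, $W^{cs}$ meet transversally along a closed $m$-manifold $S_0$. Indeed, by Lemma \ref{near}(2), an orbit with one visit lies on the local manifolds at times $\mp M$, and near $S_0$ the corresponding iterates of these manifolds meet only in $S_0$.

\subsection{Two Maps of a Thom Space}

Choose $\rho>0$ so small that $D=\{w\le\rho\}$ lies in the interior of $U_\dl(S)$. Let $\partial^uD=\{x\in D:|u|=\rho\}$. For a large integer $N_0$, put $\ell_0=1$, $\ell_1=2N_0+1$, and $A_0=D\cap F^{-1}(D)$. Let $A_1$ be the set of $x_0\in D$ such that $x_0,\dots,x_{\ell_1}$ lie in $V$, the only visit is at time $N_0$, and $x_{\ell_1}\in D$. Both sets are closed.

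\begin{lemma}\label{box}
If $N_0$ is large, then for $i=0,1$ the set $A_i$ misses $\partial^uD$, and every $x\in A_i$ with $|u(F^{\ell_i}(x))|<\rho$ is interior to $A_i$ relative to $D$.
\end{lemma}

\noindent Proof: For $x\in A_0$, \eqref{cross} gives $|u(x)|\le\mu\rho$ and $|s(F(x))|\le\mu\rho$. This settles $i=0$.

Choose $L\ge1$ with $\mu^L\e_0\le\rho$, and let $N_0>M+L$. Let $x_0\in A_1$. By Lemma \ref{near}(2) and \eqref{max}, $x_k\in D$ whenever $|k-N_0|\ge M+L$. In particular $x_0$ and $x_{\ell_1-1}$ belong to $A_0$. Hence $|u(x_0)|<\rho$ and $|s(x_{\ell_1})|<\rho$.

It remains to show that all the $x_k$ are interior to $V$. Only the times with $|k-N_0|<M+L$ are in question. Suppose this fails for a sequence $N_0\to\infty$. Shift the visit to time $0$ and apply Lemma \ref{near}(3). The limit is a full orbit in $V$ with exactly one visit and with a point on $\partial V$. By (A2) it lies in $X$, which is interior to $V$. This is a contradiction. Q.E.D.

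\medskip

Fix such an $N_0>M+L$, large enough also that $w<\rho$ on $S_j$ for $|j|\ge N_0$. Let $Y=D/\partial^uD$, with base point $*$. Define $\Phi_0,\Phi_1:Y\to Y$ by
\[
\Phi_i(x)=F^{\ell_i}(x)\ \text{ for }x\in A_i,\qquad \Phi_i(x)=*\ \text{ otherwise}.
\]
By Lemma \ref{box}, $\Phi_i$ equals $*$ on $\partial^uD$ and on the closure of $D\setminus A_i$. So $\Phi_i$ is continuous.

Scaling $s$ to zero deforms $Y$ onto the Thom space of $E^u$. By the Thom isomorphism, each class in $\tilde H^*(Y)=H^*(D,\partial^uD)$ has the form $\beta\tau:=\theta^*\beta\cup\tau$ for a unique $\beta\in H^*(S)$. Here $\tau$ is the Thom class, of degree $p$.

\begin{definition}
Define degree-preserving linear maps $T_0,T_1$ of $H^*(S)$ by $\Phi_i^*(\beta\tau)=(T_i\beta)\tau$. The \emph{degrees of the tube} are the elements $d_\pm\in\K$ given by
\[
T_11=d_-\cdot1,\qquad T_1\omega=d_+\,\omega .
\]
The tube is \emph{essential} if every finite product of $T_0$ and $T_1$ is nonzero.
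\end{definition}

Concretely, fix any $q\in S$. Then $d_-$ is the algebraic number of points $(q,u,0)\in A_1$ whose image under $F^{\ell_1}$ has $u=0$. Similarly $d_+$ is the algebraic number of points $(\theta,u,0)\in A_1$ whose image has $\theta=q$ and $u=0$. The theorems below hold for any admissible choice of the constants.

\begin{lemma}\label{inner}
$T_0=\pm f^*$. In particular, the tube is essential if $d_-\ne0$ or $d_+\ne0$, and also if $f^*$ is the identity and $T_1$ is not nilpotent.
\end{lemma}

\noindent Proof: For $|u|\le\rho$ and $0<t\le1$, put
\[
g_t(q,u)=\big(\theta(F(q,tu,0)),\ t^{-1}u(F(q,tu,0))\big).
\]
By \eqref{lin}, $g_t$ extends continuously to $g_0(q,u)=(f(q),DF(q)u)$. By \eqref{cross}, the second component of $g_t$ has norm at least $|u|/\mu$. So the $g_t$ induce homotopic self-maps of the Thom space. The map $g_1$ represents $\Phi_0$, and $g_0$ pulls $\beta\tau$ back to $\pm(f^*\beta)\tau$. The last assertion follows because $f^*=\pm1$ on $H^0(S)$ and on $H^m(S)$. Q.E.D.

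\subsection{The Degrees as Intersection Numbers}

Intersection numbers below are local Brouwer degrees, taken in $\K$. Under (A3), we take $\e_0$ and $\rho$ small enough for the following proof.

\begin{lemma}\label{geo}
Assume {\rm (A3)}.
\begin{enumerate}
\item For every $q\in S$, $d_-$ is up to sign the intersection number of $\F^u(q)$ with $W^{cs}$ along $S_0$. Likewise $d_+$ is up to sign the intersection number of $W^{cu}$ with $\F^s(q)$ along $S_0$.
\item If the tube is transversal, then $S_0$ is a closed $m$-manifold, oriented over $\K$. For homogeneous classes $\alpha,\beta$ with $\deg\alpha+\deg\beta=m$,
\begin{equation}\label{corr}
\langle\alpha\cup T_1\beta,[S]\rangle=\pm\big\langle(f^{-N_0}\pi_-)^*\alpha\cup(f^{N_0+1}\pi_+)^*\beta,[S_0]\big\rangle .
\end{equation}
In particular $d_-=\pm\deg\pi_-$ and $d_+=\pm\deg\pi_+$.
\end{enumerate}
\end{lemma}

\noindent Proof: Let $P^u$ and $P^s$ be the parts in $D$ of the local manifolds $W^{cu}$ and $W^{cs}$. By the implicit function theorem, as in Section 3.1, $P^u$ is a graph $s=s(\theta,u)=o(|u|)$ over $|u|\le\rho$. Similarly $P^s$ is a graph $u=u(\theta,s)=o(|s|)$ over $|s|\le\rho$. By \eqref{cross} and (A3), they consist exactly of the points whose backward, respectively forward, orbits stay in $D$. Hence $P^u\cap P^s=S$, and (A2) gives
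\begin{equation}\label{Z}
P^u\cap A_1\cap F^{-\ell_1}(P^s)=S_{-N_0}.
\end{equation}
Near this set, $\Phi_1=F^{\ell_1}$. The graph descriptions show that $\tau$ is the class dual to $P^s$. They also show that the relative fundamental class of $P^u$ satisfies $\langle\beta\tau,[P^u]\rangle=\pm\langle\beta,[S]\rangle$.

(1) Take a closed disc $\Delta$ in the local fiber $\F^u(q)$ that contains the part of this fiber in $D$ and has its boundary outside $D$. It leaves $D$ only through $\partial^uD$, so it defines a $p$-cycle of $(Y,*)$. It meets $P^s$ only at $q$, and transversally. Thus $\langle\tau,\Delta\rangle=\pm1$ and $\langle\Phi_1^*\tau,\Delta\rangle=\pm d_-$. By naturality and \eqref{Z}, the latter is the intersection number of $F^{\ell_1}|_\Delta$ with $P^s$ near $S_{-N_0}$. Transporting by $F^{N_0}$ gives the first claim.

The part of the local fiber $\F^s(q)$ in $D$ is closed, has codimension $p+m$, and misses $\partial^uD$. It meets $P^u$ only at $q$, and transversally. So its dual class is $\pm\omega\tau$. By \eqref{Z}, the number $\langle\Phi_1^*(\omega\tau),[P^u]\rangle=\pm d_+$ is the intersection number of $F^{\ell_1}|_{P^u}$ with this fiber near $S_{-N_0}$. This gives the second claim.

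(2) By transversality and \eqref{Z}, $S_{-N_0}$ is a closed $m$-dimensional submanifold of $P^u$, and $\Phi_1^*\tau$ restricts to its dual class. Evaluating $\theta^*\alpha\cup\Phi_1^*(\beta\tau)$ on $[P^u]$, we get
\[
\langle\alpha\cup T_1\beta,[S]\rangle=\pm\langle\theta^*\alpha\cup(\theta\circ F^{\ell_1})^*\beta,[S_{-N_0}]\rangle .
\]
On $P^u$ and $P^s$ the map $\theta$ is close to the projection along fibers, hence homotopic to it. This gives \eqref{corr}. For the degrees, take $(\alpha,\beta)=(\omega,1)$ and $(1,\omega)$. Q.E.D.

\medskip

For example, suppose that a single unstable fiber meets $S_0$ in an odd number of points and is transversal to $W^{cs}$ at each of them. Then $d_-\neq0$ in $\Z_2$, whatever the other fibers do.

\section{Shadowing Lemma and Chaos}

Let $a\in\Sigma_{N_0}$. Divide $\Z$ into blocks as follows. Each $i$ with $a_i=1$ gives a block $[i-N_0,i+N_0]$ of type $1$. Each remaining integer is a block of type $0$. Call the first element of a block a \emph{cut time}. By Lemma \ref{near}(2), $F^k(K_a)\subset\Omega$ at every cut time $k$.

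Suppose that $0$ is a cut time. Let $b_n$, $n\in\Z$, be the types of the consecutive blocks, with block $0$ starting at time $0$. Put
\[
T_n^-=T_{b_{-n}}\cdots T_{b_{-1}},\qquad T_n^+=T_{b_0}\cdots T_{b_{n-1}} .
\]

\begin{lemma}\label{cup}
Let $\gamma\in H^*(S)$, and suppose that $\theta^*\gamma=0$ in $\check H^*(K_a)$. Then for all large $n$,
\[
T_n^-(\gamma\cup T_n^+\beta)=0\quad\text{for every }\beta\in H^*(S).
\]
The case $K_a=\emptyset$ is included.
\end{lemma}

\noindent Proof: The \v{C}ech cohomology of a compact subset of $B$ is the direct limit of the singular cohomology of its open neighborhoods \cite[Sections 6.6 and 6.9]{Sp}. So $\theta^*\gamma$ vanishes on some open set $G\supset K_a$. Let
\[
\Phi^-=\Phi_{b_{-1}}\circ\cdots\circ\Phi_{b_{-n}},\qquad \Phi^+=\Phi_{b_{n-1}}\circ\cdots\circ\Phi_{b_0}.
\]
These maps induce $T_n^-$ and $T_n^+$. Let $Q_n$ be the set of points of $A_{b_0}$ whose orbits lie in $A_{b_1},\dots,A_{b_{n-1}}$ at the next $n-1$ cut times. It is closed and misses $\partial^uD$, and $\Phi^+=*$ outside $Q_n$.

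A point of $\Phi^-(Y)\cap Q_n$ lies on an orbit segment in $V$ that has itinerary $a$ over the blocks $-n,\dots,n-1$. If such points existed outside $G$ for arbitrarily large $n$, Lemma \ref{near}(3) would give a point of $K_a\setminus G$. Hence, for large $n$,
\begin{equation}\label{miss}
\Phi^-(Y)\subset Y\setminus Q',\qquad\text{where } Q'=Q_n\setminus G .
\end{equation}

The class $(\Phi^+)^*(\beta\tau)$ lifts to $H^*(Y,Y\setminus Q_n)$, which is $H^*(D,D\setminus Q_n)$ by excision. The class $\theta^*\gamma$ lifts to $H^*(D,D\cap G)$. The sets $D\setminus Q_n$ and $D\cap G$ are open in $D$, and their union is $D\setminus Q'$. So the product $(\gamma\cup T_n^+\beta)\tau$ of the two classes lifts to
\[
H^*(D,D\setminus Q')=H^*(Y,Y\setminus Q').
\]
It therefore vanishes on $Y\setminus Q'$. By \eqref{miss}, its pullback under $\Phi^-$ is zero. This pullback is $\big(T_n^-(\gamma\cup T_n^+\beta)\big)\tau$. Q.E.D.

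\begin{theorem}[Shadowing Lemma]\label{shadow}
Assume {\rm (A1)} and {\rm (A2)}.
\begin{enumerate}
\item If the tube is essential, then $K_a\neq\emptyset$ for every $a\in\Sigma_{N_0}$.
\item If $d_-d_+\neq0$, then for every $a\in\Sigma_{N_0}$ and every cut time $k$, the ring homomorphism
\[
(\theta\circ F^k)^*:H^*(S)\to\check H^*(K_a)
\]
is injective. In particular $\theta(F^k(K_a))=S$, and $K_a$ has covering dimension at least $m$.
\item If $d_-d_+\ne0$ and $\e>0$, then for all large $N$ and all $a\in\Sigma_N$, the invariant sequence $(F^k(K_a))$ $\e$-shadows $\eta_a$. That is, $F^k(K_a)\subset U_\e(\tS_k)$ for all $k$.
\end{enumerate}
\end{theorem}

\noindent Proof: For (1) and (2), shift $a$ so that the cut time is $0$.

(1) If $K_a=\emptyset$, Lemma \ref{cup} with $\gamma=1$ gives $T_n^-T_n^+=0$ for large $n$. So the tube is not essential.

(2) Let $e_-$ and $e_+$ be the numbers of factors $T_1$ in $T_n^-$ and $T_n^+$. By Lemma \ref{inner},
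\[
T_n^-(\omega\cup T_n^+1)=\pm\, d_+^{\,e_-}d_-^{\,e_+}\,\omega\neq0 .
\]
By Lemma \ref{cup}, $\theta^*\omega\ne0$ in $\check H^m(K_a)$. For any nonzero homogeneous $\gamma$, Poincar\'e duality gives $\gamma'$ with $\gamma\cup\gamma'=\omega$. Hence $\theta^*\gamma\neq0$. The map $\theta$ is onto because $\omega$ vanishes on the complement of a point. The dimension bound follows from $\check H^m(K_a)\neq0$.

(3) Apply (2) to the sequence with a single $1$. It shows that $\theta(S_j)=S$ for $|j|>N_0$. So $S_j\to S$ in the Hausdorff metric.

Suppose that (3) fails along a sequence $N\to\infty$. After shifting, we have $a^N\in\Sigma_N$ and $x^N\in K_{a^N}$ with $\operatorname{dist}(x^N,\tS_0)>\e$. By Lemma \ref{near}(3), we may assume that the orbits converge to a full orbit $(x_k)$ in $V$. It has at most one visit. If it has a visit at time $-j$, then $x_0\in S_j$, and $\tS_0=S_j$ for large $N$. If it has none, then $x_0\in S$, and $\tS_0\to S$ in the Hausdorff metric. Both cases give a contradiction. Q.E.D.

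\medskip

Fix $N\ge N_0$. For $b\in\Sigma$, define $a(b)\in\Sigma_N$ by putting $b_j$ at place $(2N+1)j$ and $0$ at all other places. Let
\[
\phi(b)=K_{a(b)},\qquad \Xi=\{\phi(b):b\in\Sigma\}.
\]
We give $\Xi$ the quotient topology from the union of its members.

\begin{theorem}[Chaos Theorem]\label{chaos}
Assume {\rm (A1)} and {\rm (A2)}, and let the tube be essential. This holds in particular if $d_-\ne0$ or $d_+\neq0$. Let $N\ge N_0$.
\begin{enumerate}
\item The members of $\Xi$ are nonempty, compact and pairwise disjoint. The map $\phi$ is a homeomorphism, and the following diagram commutes:
\[
\begin{array}{ccc}
\Sigma&\overset{\phi}{\longrightarrow}&\Xi\\
{\scriptstyle\chi}\big\downarrow&&\big\downarrow{\scriptstyle F^{2N+1}}\\
\Sigma&\underset{\phi}{\longrightarrow}&\Xi
\end{array}
\]
\item The compact invariant set $\Lambda_N=\bigcup_{a\in\Sigma_N}K_a$ contains every full orbit that stays in a sufficiently small neighborhood of $X$. The map $F|_{\Lambda_N}$ has $\chi|_{\Sigma_N}$ as a factor, so it has positive topological entropy.
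\item If $d_-d_+\ne0$, then $(\theta\circ F^{N+1})^*:H^*(S)\to\check H^*(K)$ is injective for every $K\in\Xi$.
\end{enumerate}
Conversely, let {\rm (A3)} hold and let the tube be transversal with $S_0$ connected. Then the injectivity in {\rm (3)} implies $d_-d_+\ne0$.
\end{theorem}

\noindent Proof: (1) The sets are nonempty by Theorem \ref{shadow}(1). Their union is compact, and the itinerary maps it continuously onto $\Sigma$. This map is therefore a quotient map, so $\phi$ is a homeomorphism. The diagram commutes because $F(K_a)=K_{\chi a}$.

(2) Suppose that an orbit stays very close to $X$ and has a visit at time $0$. Then $x_0$ is very close to $S_0$. So $x_1,\dots,x_{2N}$ are close to $S_1,\dots,S_{2N}$, and none of these is a visit. Hence the itinerary lies in $\Sigma_N$. The itinerary map is onto $\Sigma_N$ by Theorem \ref{shadow}(1).

(3) The integer $N+1$ is a cut time of every $a(b)$, so Theorem \ref{shadow}(2) applies.

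For the converse, take $b$ with a single $1$, first at place $0$ and then at place $1$. The set $F^{N+1}(\phi(b))$ is then $S_{N+1}$ and $S_{-N}$ respectively. So injectivity gives $\pi_+^*\omega\neq0$ and $\pi_-^*\omega\ne0$ in $H^m(S_0)$. Since $S_0$ is a connected closed $m$-manifold, both maps have nonzero degree. Lemma \ref{geo}(2) gives $d_-d_+\neq0$. Q.E.D.

\medskip

We now show that Li's geometric assumptions turn these sets into submanifolds. The proof is the usual cone argument, and the statement is close to known results on normally hyperbolic laminations \cite{HPS,GT}. It shows that Theorem \ref{chaos} contains the theorem of \cite{Li} for compact connected $S$ and finite $p$. Only $C^1$ smoothness and $\kappa_1<\kappa$ are needed, in place of $C^3$ and $\kappa_1\ll\kappa$.

\begin{theorem}\label{mfd}
Assume {\rm (A1)--(A3)}. Suppose that $S_0$ is a $C^1$ submanifold along which $B=T\F^u\oplus TS_0\oplus T\F^s$. Suppose also that the $S_j$ are images of embeddings of $S$ that tend to the inclusion in $C^1$ as $|j|\to\infty$. Then for large $N$ every member of $\Xi$ is a Lipschitz submanifold homeomorphic to $S$, and $\phi$ is continuous in the Hausdorff metric.
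\end{theorem}

\noindent Proof: The tube is transversal, and $\pi_\pm$ are homotopic to diffeomorphisms. So $d_\pm=1$ in $\Z_2$, and Theorem \ref{shadow} applies.

\emph{Step 1: a splitting over $X$.} On $S_j$, let $E^u,E^c,E^s$ be the tangent spaces of the unstable fiber, of $S_j$, and of the stable fiber. This extends the splitting in (A1) to an invariant splitting over $X$. We check that it is continuous.

As $j\to+\infty$, the spaces $E^c$ and $E^s$ approach those over $S$ by hypothesis. Write a vector of $E^u(x)$, $x\in S_j$, as $v'+v''$ with $v'\in E^u(\theta(x))$ and $v''\in T_xW^{cs}$. Let $r_j$ be the supremum of $\|v''\|/\|v'\|$. It is finite by transversality. Since $TW^{cs}$ is invariant and $\kappa_1<\kappa$, there is $n$ with $r_{j+n}\le r_j/2+o(1)$. So $r_j\to0$. The case $j\to-\infty$ is symmetric.

Orbits in $X$ spend a bounded time outside any neighborhood of $S$. So the estimates of (A1) and (A3) hold over $X$, with a larger $C$ and with exponents arbitrarily close to $\kappa$ and $\kappa_1$.

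\emph{Step 2: short secants are nearly central.} At a point near $X$, decompose vectors by the splitting at a nearest point of $X$. For a large constant $R$, consider the cones
\[
C^u=\{\|v^c\|+\|v^s\|\le R\|v^u\|\},\qquad C^s=\{\|v^c\|+\|v^u\|\le R\|v^s\|\}.
\]
Choose $n$ so that, over $X$, $DF^n$ maps $C^u$ into the corresponding cone with constant $R/2$ and stretches its vectors by at least $3$. Require the same of $DF^{-n}$ and $C^s$.

By continuity, there is $C'$ such that the following holds for all small $r$. Let the orbit of $x$ stay within $r$ of $X$, and let $y-x\in C^u$ with $\|y-x\|\le r$. Then $F^n(y)-F^n(x)\in C^u$, and its length is between $2\|y-x\|$ and $C'\|y-x\|$.

Take $r$ so small that secants of length at most $2C'r$ of $S$ and of all the $S_j$ are nearly tangent to $E^c$. This is possible by the $C^1$ convergence. Then take $N$ so large that Theorem \ref{shadow}(3) holds with $\e\ll r$.

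Suppose that $a\in\Sigma_N$, $x,y\in K_a$, $0<\|y-x\|\le r$ and $y-x\in C^u$. At some later time $k$, the difference of the two orbits lies in $C^u$ and has length in $(r,C'r]$. It is also within $2\e$ of a secant of $\tS_k$, so its direction is close to $E^c$. This is impossible in $C^u$. Backward iteration excludes $C^s$ in the same way. Hence every secant $v$ of $K_a$ of length at most $r$ satisfies
\[
(R-1)(\|v^u\|+\|v^s\|)\le2\|v^c\| .
\]

\emph{Step 3: the sets are graphs.} For $K\in\Xi$, the set $F^{N+1}(K)$ lies in a neighborhood of $S$ that shrinks to $S$ as $N\to\infty$. Recall that $D\theta$ is the identity on $TS$. So for $R$ large, $r$ small and $N$ large, any two points of this set satisfy
\[
\|\theta(y)-\theta(x)\|\ge\tfrac12\|y-x\| .
\]
This follows from Step 2 when $\|y-x\|\le r$, and from closeness to $S$ otherwise. By Theorem \ref{shadow}(2), $\theta$ maps the set onto $S$. Thus $F^{N+1}(K)$ is a Lipschitz graph over $S$, and $K$ is its image under a diffeomorphism.

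Finally, $x\mapsto(b,\theta(F^{N+1}(x)))$, for $x\in\phi(b)$, is a continuous bijection from a compact set onto $\Sigma\times S$. It is therefore a homeomorphism, which gives Hausdorff continuity. Q.E.D.

\section{Examples}

Any two smooth circle maps $h_-,h_+:\R/\Z\to\R/\Z$ occur as the projections $\pi_\pm$ of a transversal tube. The curves $t\mapsto(h_\pm(t),e^{2\pi it})$ are embedded in $\R/\Z\times{\mathbb C}$ and have trivial normal bundles. Extend them to tubular embeddings $G_\pm(t,z)$, where $z\in{\mathbb C}$ and $|z|<c$, with $c$ small.

We work in $\R/\Z\times{\mathbb C}^2$, viewed as an open subset of $\R^5$, with coordinates $(\theta,u,s)$. Define
\begin{align*}
F(\theta,u,s)&=(\theta,4u,s/4)&&\text{if }|u|<\tfrac12,\ |s|<2,\\
F(\theta,u,s)&=(\theta',z,s')&&\text{if }(\theta,u)=G_-(t,z),\ |s|<c,
\end{align*}
where $(\theta',s')=G_+(t,s)$. The two domains are disjoint, and so are their images. Thus $F$ is a diffeomorphism onto an open set. Assumptions (A1)--(A3) hold with $S=\{u=s=0\}$, $f=\mathrm{id}$, and
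\[
S_0=\{(h_-(t),e^{2\pi it},0):t\in\R/\Z\}.
\]
The image of $\{s=0\}$ crosses $\{u=0\}$ transversally at $z=0$. So the tube is transversal, and $\pi_\pm=h_\pm$. We take $\K={\mathbb Q}$ and $\dl$ small.

\emph{Folds destroy the submanifolds.} Let $h_-(t)=t$ and $h_+(t)=t+3\sin2\pi t$. Both degrees are $\pm1$, so all of Theorem \ref{chaos} applies. We claim that $\phi(\cdots111\cdots)$ contains no $F^{2N+1}$-invariant simple closed curve on which $\theta$ has nonzero degree. Hence the conclusion of Li's theorem fails for this tube, for every $N$.

Suppose that $\Gamma$ is such a curve. On $\Gamma$, the function $\theta\circ F^{2N+1}$ is within $1/10$ of $h_+\circ\theta$. Let $I_1=[0,\frac14]$ and $I_2=[\frac12,\frac34]$. Say that an arc of $\Gamma$ crosses $I_j$ if along it $\theta$ stays in $I_j$ and runs from one end to the other. Such arcs exist because the degree is nonzero. The lift of $h_+$ changes by at least $11/4$ between the ends of each $I_j$. So the image of a crossing arc contains arcs crossing both $I_1$ and $I_2$. Every finite word in $I_1,I_2$ is then realized on $\Gamma$, and $F^{2N+1}|_\Gamma$ has entropy at least $\log2$. But a circle homeomorphism has zero entropy.

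\emph{One degree gives chaos, but not large sets.} Let $h_-(t)=t$ and $h_+\equiv0$. Then $d_-=\pm1$ and $d_+=0$, so the Bernoulli shift exists. After any visit $\theta$ stays near $0$, so the sets with a past visit do not project onto $S$.

\emph{Transversality alone gives no chaos.} Let $h_-\equiv0$ and $h_+\equiv\frac12$. After a visit $\theta$ stays near $\frac12$, while a visit requires $\theta$ near $0$. No orbit in $V$ has two visits.

\emph{An essential tube with both degrees zero.} Take the product of the examples with $(h_-,h_+)=(\mathrm{id},0)$ and $(0,\mathrm{id})$, and as tube the product of the two sets $S_0$. Then $S$ is a two-torus, $\pi_-(t_1,t_2)=(t_1,0)$ and $\pi_+(t_1,t_2)=(0,t_2)$. Both degrees vanish, but \eqref{corr} gives $T_1[d\theta_2]=\pm[d\theta_2]$. By Lemma \ref{inner} the tube is essential, and parts (1) and (2) of Theorem \ref{chaos} apply.

\begin{thebibliography}{99}

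\bibitem{BLZ1} P. W. Bates, K. Lu and C. Zeng, \emph{Existence and persistence of invariant manifolds for semiflows in Banach space}, Mem. Amer. Math. Soc. 135 (1998), no. 645.

\bibitem{BLZ2} P. W. Bates, K. Lu and C. Zeng, \emph{Invariant foliations near normally hyperbolic invariant manifolds for semiflows}, Trans. Amer. Math. Soc. 352 (2000), 4641--4676.

\bibitem{BW} K. Burns and H. Weiss, \emph{A geometric criterion for positive topological entropy}, Comm. Math. Phys. 172 (1995), 95--118.

\bibitem{CK} M. J. Capi\'nski and H. Kubica, \emph{Persistence of normally hyperbolic invariant manifolds in the absence of rate conditions}, arXiv:1804.05580.

\bibitem{DGR} A. Delshams, M. Gidea and P. Rold\'an, \emph{Transition map and shadowing lemma for normally hyperbolic invariant manifolds}, arXiv:1204.1507.

\bibitem{DLS} A. Delshams, R. de la Llave and T. M. Seara, \emph{Geometric properties of the scattering map of a normally hyperbolic invariant manifold}, Adv. Math. 217 (2008), 1096--1153.

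\bibitem{Fl} A. Floer, \emph{A topological persistence theorem for normally hyperbolic manifolds via the Conley index}, Trans. Amer. Math. Soc. 321 (1990), 647--657.

\bibitem{GT} V. Gelfreich and D. Turaev, \emph{Arnold diffusion in a priori chaotic symplectic maps}, Comm. Math. Phys. 353 (2017), 507--547. We refer to the preprint arXiv:1406.2945.

\bibitem{GLS} M. Gidea, R. de la Llave and T. M. Seara, \emph{A general mechanism of diffusion in Hamiltonian systems: qualitative results}, Comm. Pure Appl. Math. 73 (2020), 150--209.

\bibitem{GR} M. Gidea and C. Robinson, \emph{Topologically crossing heteroclinic connections to invariant tori}, J. Differential Equations 193 (2003), 49--74.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Li} Y. Li, \emph{Chaos and shadowing around a homoclinic tube}, Abstr. Appl. Anal. 2003, no. 16; arXiv:nlin/0304050.

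\bibitem{Par} J. Paradela, \emph{Robustly transitive behavior in symplectic dynamics}, arXiv:2605.15922.

\bibitem{RS} J. W. Robbin and D. Salamon, \emph{Dynamical systems, shape theory and the Conley index}, Ergodic Theory Dynam. Systems 8* (1988), 375--393.

\bibitem{Sil68} L. P. Silnikov, \emph{Structure of the neighborhood of a homoclinic tube of an invariant torus}, Soviet Math. Dokl. 9 (1968), 624--628.

\bibitem{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{SC} W. Sp\'olnik and M. J. Capi\'nski, \emph{A non-perturbative topological persistence theorem for normally hyperbolic invariant manifolds}, arXiv:2610.35258.

\bibitem{Sz} A. Szymczak, \emph{The Conley index for decompositions of isolated invariant sets}, Fund. Math. 148 (1995), 71--90.

\end{thebibliography}

\end{document}
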